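\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cind}{\operatorname{c-Ind}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}[1]{\widetilde{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

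\begin{document}
\title{A Short Proof of the Multiplicity Formula for Cubic Co-periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cai, Fan and She proved that the symmetric cube root number determines the number of invariant trilinear forms on a generic representation of $\GL(2)$ and two cubic exceptional representations, outside the supercuspidal case in residue characteristic $3$. We give a short proof of their theorem. On the representation side, we show that in the tame case the exceptional representation agrees on each maximal compact subgroup, up to a character, with the sum of the trivial representation and one principal series of the linear group. On the Galois side, we obtain the root number of every supercuspidal representation in question from a single congruence modulo $3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A branching problem asks how many linear forms on a representation are invariant under a given subgroup. Over a local field the answer is often a function of a root number, as in Prasad's theorem on trilinear forms for $\GL_2$ \cite{Pra90}.

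Covering groups supply a variant of the trilinear problem, the \emph{co-period}, in which two of the three representations are exceptional in the sense of Kazhdan--Patterson \cite{KP84}. For double covers it is tied to the symmetric square $L$-function by Bump--Ginzburg \cite{BG92}, and its local theory was developed by Savin \cite{Sav92}, Kable \cite{Kab01} and Yamana \cite{Yam17}, among others. For triple covers of $\GL_2$, Ginzburg--Jiang--Rallis \cite{GJR01} related it to the central symmetric cube $L$-value, and the local multiplicities were found by Cai--Fan--She \cite[Theorem 1.1]{CFS25}. This article gives a simpler proof of the latter result.

Let $F$ be a local field of characteristic zero containing the group $\mu_3$ of cube roots of unity, and fix $\epsilon:\mu_3\hookrightarrow\BC^\times$. For $c\in\BZ/3\BZ$, let $\wt{\GL}{}_2^{(c)}$ be the Kazhdan--Patterson triple cover of $\GL_2(F)$, with its standard section $s$. Let $\sigma_\pm=V_0(\chi_\pm)$ be $\epsilon^{\pm1}$-genuine exceptional representations, with central characters $\omega_\pm$. Let $\sigma$ be an irreducible generic representation of $\GL_2(F)$, with central character $\omega$. We assume
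\begin{equation}\label{hyp}
\chi_+\chi_-\bigl(s(\diag\{x^3,y^3\})\bigr)=|x/y|,\qquad \omega\omega_+\omega_-=1.
\end{equation}
Then $\omega^3=1$. So the symmetric cube of the parameter of $\sigma$ is symplectic, and its root number $\varepsilon(\sigma,\Sym^3)$ is a sign independent of the additive character.

\begin{thm}[Cai--Fan--She; Subsections \ref{mult} and \ref{arch}]\label{main}
Suppose that $F$ does not have residue characteristic $3$, or that $\sigma$ is not supercuspidal. Then
\[
\dim\Hom_{\GL_2(F)}(\sigma\otimes\sigma_+\otimes\sigma_-,\BC)=\frac{1+\varepsilon(\sigma,\Sym^3)}{2}.
\]
Both sides are $0$ if $\sigma$ is the twist of the Steinberg representation by a character of order dividing $3$, and both are $1$ otherwise.
\end{thm}

All three covers and residue characteristic $2$ are included. Genericity is assumed in the proof in \cite{CFS25} as well, and cannot be dropped (Remark \ref{generic}).

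For $p$-adic $F$, a twisting argument reduces the theorem to one exceptional representation $\Theta$ of one triple cover $\wt G$ of $G=\PGL_2(F)$. The supercuspidal case then follows in a few lines from the next statement.

\begin{thm}[Subsection \ref{restriction}]\label{res}
Assume $p\ne3$. Let $\xi$ be the ramified cubic character $\epsilon((\varpi,\cdot)_3)$ of $F^\times$, where $\varpi$ is a uniformizer. Let $I(\xi)$ be the associated principal series of $G$, and put $\Pi=\one\oplus I(\xi)$. For each maximal compact subgroup $\CK\subset G$ there is a genuine character $\lambda$ of $\wt\CK$ such that
\[
\Theta|_{\wt\CK}\cong\lambda\otimes\Pi|_{\CK}.
\]
\end{thm}

We close the introduction by comparing the two proofs. From \cite{CFS25} we keep the overall plan: Jacquet modules for non-supercuspidal $\sigma$, and compact induction for supercuspidal $\sigma$. Its three hardest steps are replaced.
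\begin{itemize}
\item For supercuspidal $\sigma$, \cite{CFS25} decomposes the metaplectic principal series into irreducibles under three compact-modulo-center subgroups and finds all isomorphisms among the constituents. It then separates three classes of very cuspidal types. Theorem \ref{res} lets us replace $\Theta\otimes\Theta^\vee$ by $\Pi\otimes\Pi$ without knowing anything about the type. Its proof requires only two spaces of fixed vectors, of dimensions $3$ and $q+2$, where $q$ is the size of the residue field.
\item For special $\sigma$, \cite{CFS25} uses Ext groups, Schneider--Stuhler duality and Euler--Poincar\'e characteristics. We write down one measure on $\BP^1(F)$ instead (Lemma \ref{extend}).
\item For supercuspidal root numbers, \cite{CFS25} treats three families of dihedral parameters and then classifies the primitive ones. We use that, in characteristic $3$, the symmetric cube of a representation into $\SL_2$ is built from that representation and its Frobenius twist (Proposition \ref{eps-sc}).
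\end{itemize}

No result of \cite{CFS25} is used. Besides the standard theory of $\GL_2$, we quote the basic properties of exceptional representations \cite{KP84}, Deligne's local constants modulo $\ell$ \cite{Del73}, and Loke's theorem over $\BC$ \cite{Lok01}. Lemma \ref{tree} is a rank one form of the Schneider--Stuhler resolution \cite{SS97}, proved with idempotents in the manner of Meyer--Solleveld \cite{MS10}. For linear groups, the fact that different representations share almost all their $K$-types goes back to Casselman \cite{Cas73}; see also Nevins \cite{Nev14}.

\section{Local co-period}

Until Subsection \ref{arch}, $F$ is $p$-adic, with ring of integers $\CO$, maximal ideal $\fp=\varpi\CO$ and residue field $k$ of size $q$. If $p\neq3$, then $q\equiv1\pmod 3$ because $\mu_3\subset F$. Write $(\cdot,\cdot)_3$ for the cubic Hilbert symbol, define $r$ by $r^2=[F^\times:F^{\times3}]$, and fix a non-trivial additive character $\psi$.

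Let $Z$, $T$, $N$ and $B=TN$ be the scalar, diagonal, upper unipotent and upper triangular subgroups of $\GL_2(F)$, and let $\delta(\diag\{a,b\})=|a/b|$. Representations are smooth. Induction, the Jacquet module $V_N$ and the twisted Jacquet module $V_\psi$ are not normalized. Characters of $F^\times$ are viewed as characters of $\GL_2(F)$ through $\det$.

\subsection{The covering groups}

The group $\wt{\GL}{}_2^{(c)}$ is $\GL_2(F)\times\mu_3$, with $s(g)=(g,1)$ and with multiplication given by the cocycle
\begin{equation}\label{cocycle}
\left(\frac{\mathbf x(gg')}{\mathbf x(g)},\frac{\mathbf x(gg')}{\mathbf x(g')\det g}\right)_3(\det g,\det g')_3^{\,c}.
\end{equation}
Here $\mathbf x(g)$ is the first non-zero entry in the bottom row of $g$. A tilde denotes the inverse image of a subgroup, and we identify $N$ with $s(N)$.

Put $Z^{(2)}=Z$, and $Z^{(c)}=Z^3$ for $c\ne2$. Put $T^{(c)}=Z^{(c)}T^3$. The section $s$ is a homomorphism on $T^{(c)}$, and the centers of $\wt{\GL}{}_2^{(c)}$ and $\wt T$ are $\mu_3\times s(Z^{(c)})$ and $\mu_3\times s(T^{(c)})$. If $p\ne3$, the cover has the Kubota splitting $\kappa$ over $\GL_2(\CO)$, which equals $s$ on upper triangular matrices. See \cite[Section 0.1]{KP84}.

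\subsection{Preliminaries on exceptional representations}

Through $s$, we regard an $\epsilon$-genuine character $\chi$ of the center of $\wt T$ as a character of $T^{(c)}$. It is \emph{exceptional} if $\chi(\diag\{x^3,x^{-3}\})=|x|$ for all $x$. These matrices form $T^{(c)}\cap\SL_2(F)$, so the condition means that
\[
\chi=\delta^{1/6}\cdot(\alpha\circ\det)
\]
for a character $\alpha$ of $\det T^{(c)}$. This last group is $F^\times$ if $c=2$ and $F^{\times3}$ otherwise.

By the Stone--von Neumann theorem, $\wt T$ has a unique irreducible $\epsilon$-genuine representation $\tau(\chi)$ with central character $\delta^{1/3}\cdot(\alpha\circ\det)$. Its dimension $[T:T^{(c)}]^{1/2}$ is $r$ if $c=2$ and $r^2$ otherwise. Write $\Ind\tau(\chi)$ for its induction from $\wt B$.

\begin{prop}[Kazhdan--Patterson]\label{KP}
Let $\chi$ be exceptional.
\begin{enumerate}
\item $\Ind\tau(\chi)$ has length two and a unique irreducible subrepresentation, the exceptional representation $V_0(\chi)$. The contragredient of $V_0(\chi)$ is obtained by inverting $\epsilon$ and $\alpha$.
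\item The Jacquet module of $\Ind\tau(\chi)$ has two irreducible constituents, with central characters $\delta^{1/3}\cdot(\alpha\circ\det)$ and $\delta^{2/3}\cdot(\alpha\circ\det)$, and $V_0(\chi)_N\cong\tau(\chi)$.
\item If $c=2$, $\alpha=1$ and $p\neq3$, then $V_0(\chi)$ has a non-zero $\kappa(\GL_2(\CO))$-fixed vector.
\item If $c=2$, then $\dim V_0(\chi)_\psi=1$.
\end{enumerate}
\end{prop}

Parts (1)--(3) are in \cite[Section I.2, especially Theorem I.2.9]{KP84}. Part (4) is \cite[Theorem I.3.5]{KP84} for $p\ne3$, and \cite[Theorem II.2.5]{KP84} for all $p$.

\subsubsection{Reduction to one cover}

Let $\Theta_\pm\subset\Ind\tau_\pm$ be the $\epsilon^{\pm1}$-genuine exceptional representations with $c=2$ and $\alpha=1$. Put $\Theta=\Theta_+$, so that $\Theta_-=\Theta^\vee$. Both are representations of the triple cover
\[
\wt G=\wt{\GL}{}_2^{(2)}/s(Z)\qquad\text{of}\qquad G=\PGL_2(F).
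\]
For a representation $X$ of $G$, write $m(X)=\dim\Hom_G(X,\BC)$.

\begin{lem}\label{reduce}
Assume \eqref{hyp} and put $\pi=\sigma\otimes\omega$. Then $\pi$ is a representation of $G$, one has $\varepsilon(\sigma,\Sym^3)=\varepsilon(\pi,\Sym^3)$, and
\[
\dim\Hom_{\GL_2(F)}(\sigma\otimes\sigma_+\otimes\sigma_-,\BC)=m(\pi\otimes\Theta\otimes\Theta^\vee).
\]
\end{lem}

\begin{proof}
The first two assertions follow from $\omega^3=1$. Let $\alpha_\pm$ correspond to $\chi_\pm$. Let $h_\pm$ be the irreducible projective representation of $F^\times$ which has multiplier $\epsilon((a,b)_3)^{\pm(c-2)}$ and is given by $\alpha_\pm$ on $\det T^{(c)}$. It is the character $\alpha_\pm$ if $c=2$. Otherwise it is a Heisenberg representation of dimension $r$, whose trace vanishes off $F^{\times3}$.

By \eqref{cocycle}, tensoring with $h_\pm\circ\det$ turns $\epsilon^{\pm1}$-genuine representations of $\wt{\GL}{}_2^{(2)}$ into such representations of $\wt{\GL}{}_2^{(c)}$. Comparing central characters and dimensions gives $\tau_\pm\otimes(h_\pm\circ\det)\cong\tau(\chi_\pm)$. Hence $\Theta_\pm\otimes(h_\pm\circ\det)$ is a non-zero proper subrepresentation of $\Ind\tau(\chi_\pm)$. By Proposition \ref{KP}(1), it is $\sigma_\pm$.

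By \eqref{hyp}, $h_+\otimes h_-$ is an ordinary representation of $F^\times/F^{\times3}$. If $c=2$, it is a cubic character $\nu$ with $\omega\nu^2=1$, so it is $\omega$. If $c\neq2$, its trace shows that it is the regular representation. Thus $\sigma\otimes\sigma_+\otimes\sigma_-$ is a direct sum of representations $\sigma\otimes\nu\otimes\Theta\otimes\Theta^\vee$ with $\nu^3=1$, in which $\nu=\omega$ occurs exactly once. On every other summand $Z$ acts by $\omega\nu^2\neq1$.
\end{proof}

\subsubsection{Trilinear forms with a principal series}

From now on we work in $G$. So $B=AN$, where $A=\{\diag\{a,1\}\}$ is identified with $F^\times$. For a character $\mu$ of $A$ put $I(\mu)=\Ind_B^G(\mu|\cdot|^{1/2})$. By Proposition \ref{KP}(2),
\begin{equation}\label{exponent}
s(a^3)\ \text{acts on $\Theta_N$ and on $(\Theta^\vee)_N$ by the scalar }|a|\qquad(a\in A).
\end{equation}
The next lemma is the usual Kirillov model argument; compare \cite{Pra90,CFS25}.

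\begin{lem}\label{RS}
Let $V$, $V'$ be representations of $\wt G$ on which $\mu_3$ acts by mutually inverse, possibly trivial, characters. Assume $\dim V_\psi=\dim V'_{\psi^{-1}}=1$. If $V_N\otimes V'_N=0$, or more generally if some $a\in A$ acts on this space by a scalar $t\ne\mu(a)^{-1}|a|^{1/2}$, then
\[
m(I(\mu)\otimes V\otimes V')=1.
\]
\end{lem}

\begin{proof}
Put $M=(V\otimes V')_N$ and $\nu=\mu^{-1}|\cdot|^{1/2}$. By Frobenius reciprocity, the multiplicity is $\dim\Hom_A(M,\nu)$. Make $M$ a representation of $B$ by letting $A$ act diagonally and $N$ act on the first factor only. Then
\[
M_N=V_N\otimes V'_N,\qquad M_\psi=V_\psi\otimes V'_{\psi^{-1}}.
\]
For any representation $M$ of $B$, the kernel $M_0$ of $M\to M_N$ is isomorphic to $\cind_N^BM_\psi$ \cite[Section 8.3]{BH06}. So $M_0|_A\cong C_c^\infty(A)$, and $\dim\Hom_A(M_0,\nu)=1$. The operator $(a-t)/(\nu(a)-t)$ is an $A$-map $M\to M_0$, and composition with it is inverse to the restriction $\Hom_A(M,\nu)\to\Hom_A(M_0,\nu)$.
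\end{proof}

\subsection{Restriction to the maximal compact subgroups}\label{restriction}

In the Bruhat--Tits tree of $G$, let $x_0$ be the vertex fixed by $K=\PGL_2(\CO)$. Put $x_n=\diag\{\varpi^{-n},1\}x_0$ and $e_0=[x_0,x_1]$. Write $G_o$ for the stabilizer of a vertex or unoriented edge $o$, and put $J=G_{e_0}$. The groups $K$ and $J$ generate $G$, and they represent its two classes of maximal compact subgroups. The group $K_n=K\cap G_{x_n}$ consists of the elements of $K$ with lower left entry in $\fp^n$. The Iwahori subgroup $K_1$ has index $q+1$ in $K$ and index $2$ in $J$.

In the rest of this subsection $p\ne3$. Let $U_{x_0}$ be the kernel of $K\to\PGL_2(k)$, and let $U_{e_0}=U_{x_0}N(\CO)$, the unique Sylow pro-$p$ subgroup of $K_1$. Conjugation defines $U_o$ for every vertex or edge $o$, and $U_x\subset U_e$ when $x$ is an endpoint of $e$. Every pro-$p$ subgroup of $G$ has a unique lift to $\wt G$, with which we identify it. By uniqueness, these lifts respect inclusion and conjugation.

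Fix a vertex or edge $o$. For a vertex $x\ne o$, let $e(x)$ be the edge at $x$ that points toward $o$; thus $e(x)=o$ if $x$ is an endpoint of $o$. On a representation $V$ of $\wt G$, let $P_x$ and $P_e$ be the averaging operators over $U_x$ and $U_e$. Let $V_x$ be the image of the idempotent $P_x-P_{e(x)}$, so that
\begin{equation}\label{Vx}
V^{U_x}=V^{U_{e(x)}}\oplus V_x.
\end{equation}

\begin{lem}\label{tree}
If $V$ is generated by $V^{U_{x_0}}$, then $V=V^{U_o}\oplus\bigoplus_{x\ne o}V_x$.
\end{lem}

\begin{proof}
Either $e(x)=o$, or $V^{U_{e(x)}}\subset V^{U_y}$ for a vertex $y$ closer to $o$ than $x$ is. By \eqref{Vx} and induction on the distance, the sum contains every $V^{U_x}$. Hence it is $V$.

We claim that $P_x-P_{e(x)}$ kills $V^{U_y}$ whenever the path from $x$ to the vertex $y$ starts with $e(x)$. After conjugation we may assume $x=x_0$, $e(x)=e_0$ and $y=x_n$ with $n\geq1$. Then $N(\CO)$ lies in $U_y$ and normalizes $U_x$. So for $v\in V^{U_y}$, the vector $P_xv$ is fixed by $U_xN(\CO)=U_{e(x)}$, which proves the claim.

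Now take a finite relation $v_o+\sum v_y=0$ with $v_o\in V^{U_o}$ and $v_y\in V_y$. If some $v_y$ is non-zero, choose $x$ farthest from $o$ with $v_x\neq0$. By the claim, $P_x-P_{e(x)}$ kills all the other terms, including $v_o$. It fixes $v_x$, a contradiction.
\end{proof}

The character $\xi=\epsilon((\varpi,\cdot)_3)$ is trivial on $1+\fp$, and $1,\xi,\xi^{-1}$ are the three characters of $\CO^\times/\CO^{\times3}$. Recall that $\Pi=\one\oplus I(\xi)$.

\begin{lem}\label{level0}
For $o=x_0$ and for $o=e_0$, there is a genuine character $\lambda$ of $\wt G_o$, trivial on $U_{e_0}$, such that $\Theta^{U_o}\cong\lambda\otimes\Pi^{U_o}$. In particular $\dim\Theta^{U_{x_0}}=q+2$ and $\dim\Theta^{U_{e_0}}=3$.
\end{lem}

\begin{proof}
The section $s$ is a homomorphism on $\CO^\times\subset A$. We call the characters of this group occurring in a representation its \emph{weights}. The representation $\tau_+$ has dimension $r=3$, and its weights are trivial on cubes. By \eqref{cocycle}, the commutator on $\wt A$ is $(a,b)_3^4=(a,b)_3$, so conjugation by $s(\varpi)$ multiplies weights by $\xi^{\pm1}$. Hence the weights of $\tau_+$ are $1,\xi,\xi^{-1}$.

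Put $V=\Ind\tau_+$. By Proposition \ref{KP}(2), $V_N$ has dimension $6$, and $1+\fp\subset\CO^{\times3}$ acts trivially on it. For $X=V$ or $\Theta$, the map $X^{U_{e_0}}\to X_N$ is onto by Jacquet's argument. Namely, lift a basis of $X_N$ to vectors fixed by $1+\fp$, translate them by a power of $s(\varpi^3)$ until they are fixed by the lower unipotent part of $U_{e_0}$, and average over $N(\CO)$. On the other hand $\dim V^{U_{e_0}}\le6$, since $B\backslash G/U_{e_0}$ has two elements. So the map is injective for $V$, and hence for $\Theta$. Therefore
\begin{equation}\label{weights}
\Theta^{U_{e_0}}\ \text{is the sum of three lines, of weights }1,\ \xi,\ \xi^{-1}.
\end{equation}

\emph{The vertex.} The splitting $\kappa$ descends to $K$. Let $\lambda$ be the genuine character of $\wt K$ trivial on $\kappa(K)$. Since $G=BK$, we have
\[
\lambda^{-1}\otimes V^{U_{x_0}}\cong\Ind_{B(k)}^{\PGL_2(k)}(1\oplus\xi\oplus\xi^{-1})\cong\one\oplus\St_k\oplus R\oplus R.
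\]
Here $\St_k$ is the finite Steinberg representation, and $R=I(\xi)^{U_{x_0}}$ is irreducible of dimension $q+1$. The $U_{e_0}$-fixed vectors in $\one$, $\St_k$ and $R$ have weights $\{1\}$, $\{1\}$ and $\{\xi,\xi^{-1}\}$ respectively. The subrepresentation $\lambda^{-1}\otimes\Theta^{U_{x_0}}$ contains $\one$ by Proposition \ref{KP}(3). So \eqref{weights} forces it to be $\one\oplus R=\Pi^{U_{x_0}}$.

\emph{The edge.} The lines in \eqref{weights} are the isotypic components for $\wt K_1$. They are permuted by $J/K_1$, which has order two, so one of them is stable under $\wt J$. Let $\lambda$ be the character of $\wt J$ on that line. Since $\{1,\xi,\xi^{-1}\}$ is a group, $\lambda^{-1}\otimes\Theta^{U_{e_0}}$ is the sum of $\one$ and a plane with weights $\xi,\xi^{-1}$. The dihedral group $J/U_{e_0}\cong k^\times\rtimes\BZ/2\BZ$ has only one two-dimensional representation with these weights, the one induced from $\xi$. So the plane is isomorphic to $I(\xi)^{U_{e_0}}$.
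\end{proof}

\begin{proof}[Proof of Theorem \ref{res}]
We may take $\CK=G_o$ with $o=x_0$ or $e_0$. Let $\lambda$ be as in Lemma \ref{level0}. In both cases the vertices $x_n$, $n\ge1$, represent the $\CK$-orbits of vertices other than $o$, the stabilizer of $x_n$ in $\CK$ is $K_n$, and $e(x_n)=[x_{n-1},x_n]$. The representations $\Theta$, $\one$ and $I(\xi)$ are irreducible and have non-zero $U_{x_0}$-fixed vectors. So for $V=\Theta$ and for $V=\Pi$, Lemma \ref{tree} gives
\[
V|_{\wt\CK}\cong V^{U_o}\oplus\bigoplus_{n\geq1}\Ind_{\wt K_n}^{\wt\CK}V_{x_n}.
\]
By Lemma \ref{level0}, it remains to show that $\lambda^{-1}\otimes\Theta_{x_n}\cong\Pi_{x_n}$ as representations of $K_n$.

Every pro-$p$ subgroup of $K_n$ lies in $U_{e_0}$, where $\lambda$ is trivial. Hence both representations factor through the image of $K_n$ in $G_{x_n}/U_{x_n}\cong\PGL_2(k)$. Conjugating by $\diag\{\varpi^n,1\}$ shows that this image is the lower triangular group $k\rtimes k^\times$, whose subgroup $k$ is $U_{e(x_n)}/U_{x_n}$. By \eqref{Vx} and Lemma \ref{level0}, both representations have dimension $(q+2)-3=q-1$, and neither has a non-zero $k$-fixed vector. As $k^\times$ permutes the non-trivial characters of $k$ simply transitively, $k\rtimes k^\times$ has exactly one such representation.
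\end{proof}

\subsection{The multiplicity formula}\label{mult}

Put $W=\Theta\otimes\Theta^\vee$, and let $\pi$ be an irreducible generic representation of $G$. Then $\pi$ is a principal series $I(\mu)$, or $\St\otimes\eta$ with $\eta^2=1$, or supercuspidal.

\subsubsection{Non-supercuspidal case}

Here $p$ is arbitrary. We use the familiar description of measures on $\BP^1=\BP^1(F)$ by functions on the oriented edges of the tree.

\begin{lem}\label{extend}
The canonical pairing $\ell:W\to\BC$ extends from $\one\otimes W$ to a $G$-invariant linear form on $C^\infty(\BP^1)\otimes W$.
\end{lem}

\begin{proof}
An element of $W^G$ is a finite rank endomorphism of the irreducible infinite-dimensional representation $\Theta$, so it is zero. Thus $W^K\cap W^J=W^G=0$. We can therefore choose a linear form $\phi$ on $W$ which equals $\ell/(q+1)$ on $W^K$ and $\ell/2$ on $W^J$. After averaging, $\phi$ is $K_1$-invariant.

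Orient $e_0$ away from $x_0$. For an oriented edge $e=ge_0$, put $\phi_e=\phi\circ g^{-1}$, and let $\bar e$ be the opposite edge. Then, for every vertex $x$ and oriented edge $e$,
\begin{equation}\label{harmonic}
\sum_{e'\text{ starting at }x}\phi_{e'}=\ell,\qquad \phi_e+\phi_{\bar e}=\ell.
\end{equation}
Indeed, for $x=x_0$ the two sides of the first identity are $K$-invariant and agree on $W^K$. For $e=e_0$ the two sides of the second are $J$-invariant and agree on $W^J$. The general case follows by translation.

Identify $\BP^1$ with the set of ends of the tree, and let $D_e$ be the set of ends of the rays starting with $e$. By \eqref{harmonic}, $\phi_e$ is the sum of the $\phi_{e'}$ over the $q$ edges $e'$ that continue $e$. So the rule $D_e\mapsto\phi_e$, for $e$ pointing away from $x_0$, defines a finitely additive measure on the compact open subsets of $\BP^1$, with values in $\Hom(W,\BC)$ and total mass $\ell$. Taking complements, the rule holds for every $e$. The measure is therefore $G$-equivariant, and integration against it is the required form.
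\end{proof}

\begin{prop}\label{nsc}
Suppose $\pi$ is not supercuspidal. Then $m(\pi\otimes W)$ is $0$ if $\pi=\St$, and $1$ otherwise.
\end{prop}

\begin{proof}
By \eqref{exponent}, $\varpi^3$ acts on $\Theta_N\otimes(\Theta^\vee)_N$ by $q^{-2}$. So Proposition \ref{KP}(4) and Lemma \ref{RS} give
\begin{equation}\label{ps}
m(I(\mu)\otimes W)=1\qquad\text{whenever }|\mu(\varpi)|\ne q^{1/6}.
\end{equation}
An irreducible $I(\mu)$ is isomorphic to $I(\mu^{-1})$, and at least one of $\mu^{\pm1}$ satisfies this condition. This settles the principal series.

For $\eta^2=1$, the sequence $0\to\eta\to I(\eta|\cdot|^{-1/2})\to\St\otimes\eta\to0$ identifies $\Hom_G(\St\otimes\eta\otimes W,\BC)$ with the kernel of
\[
\Hom_G(I(\eta|\cdot|^{-1/2})\otimes W,\BC)\longrightarrow\Hom_G(\eta\otimes W,\BC)=\Hom_{\wt G}(\eta\otimes\Theta,\Theta).
\]
The source is a line by \eqref{ps}. If $\eta\neq1$, the target is zero, because $s(a^3)$ acts on the Jacquet modules of the irreducible representations $\eta\otimes\Theta$ and $\Theta$ by $\eta(a)|a|$ and $|a|$. If $\eta=1$, then $I(|\cdot|^{-1/2})=C^\infty(\BP^1)$, and the map is non-zero by Lemma \ref{extend}.
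\end{proof}

\begin{remark}\label{generic}
For a non-trivial quadratic character $\eta$, we have just seen that $m(\eta\otimes W)=0$. But $\varepsilon(\eta\circ\det,\Sym^3)=1$ by Proposition \ref{eps-nsc}. So Theorem \ref{main} does not extend to one-dimensional $\sigma$.
\end{remark}

\subsubsection{Supercuspidal case}

\begin{prop}\label{sc}
If $p\neq3$ and $\pi$ is supercuspidal, then $m(\pi\otimes W)=1$.
\end{prop}

\begin{proof}
By Kutzko's theorem \cite[Section 15]{BH06}, $\pi=\cind_\CK^G\Lambda$ for some representation $\Lambda$ of $\CK=K$ or $J$. For any representation $X$ of $G$, Frobenius reciprocity gives $m(\pi\otimes X)=\dim\Hom_\CK(\Lambda\otimes X,\BC)$, which depends only on $X|_\CK$. Since $\Pi^\vee\cong\Pi$, Theorem \ref{res} gives $W|_\CK\cong(\Pi\otimes\Pi)|_\CK$. Hence
\[
m(\pi\otimes W)=m(\pi\otimes\Pi\otimes\Pi)=m(\pi\otimes\Pi)+m(I(\xi)\otimes\pi\otimes\Pi).
\]
The first term is $0$, since $\Pi$ has no supercuspidal constituent. The second is $1$ by Lemma \ref{RS}, since $\pi_N=0$ and $\dim\pi_\psi=\dim\Pi_{\psi^{-1}}=1$.
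\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $p$-adic $F$]
Let $\pi=\sigma\otimes\omega$. By Lemma \ref{reduce} and Propositions \ref{nsc} and \ref{sc}, the left side of the formula is $0$ if $\pi=\St$ and $1$ otherwise. By Propositions \ref{eps-nsc} and \ref{eps-sc}, so is the right side. Finally, $\pi=\St$ if and only if $\sigma=\St\otimes\nu$ with $\nu^3=1$.
\end{proof}

\subsection{Archimedean case}\label{arch}

Here $F=\BC$, and we argue as in \cite{CFS25}. The cover splits, and $\sigma_\pm$ are twists of the irreducible principal series attached to $(|\cdot|^{1/6},|\cdot|^{-1/6})$. Loke \cite{Lok01} proved that three infinite-dimensional irreducible representations of $\GL_2(\BC)$, whose central characters have product $1$, carry a one-dimensional space of invariant trilinear forms. On the other hand, $\omega^3=1$ forces $\omega=1$. So $\sigma$ has parameter $\mu\oplus\mu^{-1}$, and $\varepsilon(\sigma,\Sym^3)=1$ by Proposition \ref{eps-nsc}. This completes the proof of Theorem \ref{main}.

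\appendix
\section{Root numbers of symmetric cubes}

Let $\pi$ be an irreducible representation of $\PGL_2(F)$, with Langlands parameter $\rho$. We use the formal properties of local constants in \cite[Sections 3 and 4]{Tat79}.

\begin{prop}\label{eps-nsc}
If $\rho=\mu\oplus\mu^{-1}$, then $\varepsilon(\pi,\Sym^3)=1$. If $\pi=\St\otimes\eta$ with $\eta^2=1$, then $\varepsilon(\pi,\Sym^3)=-1$ exactly when $\eta=1$.
\end{prop}

\begin{proof}
A representation $\varrho\oplus\varrho^\vee$ has root number $(\det\varrho)(-1)$. In the first case $\Sym^3\rho$ has this form with $\varrho=\mu^3\oplus\mu$, and $\mu^4(-1)=1$. In the second case $\Sym^3\rho=\eta\otimes\mathrm{sp}(4)$. Its underlying Weil representation contributes $1$, by the first case with $\mu=\eta|\cdot|^{1/2}$. The monodromy contributes $(-\eta(\varpi))^3$ if $\eta$ is unramified, and $1$ otherwise.
\end{proof}

Now let $F$ be $p$-adic, with Weil group $W_F$, inertia group $I_F$ and geometric Frobenius $\Fr$. Give $\CO$ volume $1$. Let $\varrho$ be a finite-dimensional smooth representation of $W_F$ over a field $E$ of characteristic different from $p$, and let $\psi:F\to E^\times$ be a non-trivial smooth character. Deligne \cite[Th\'eor\`eme 6.5]{Del73} (see also \cite[Theorem 4.2]{HM15}) defines $\varepsilon_0(\varrho,\psi)\in E^\times$ with the following properties.
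\begin{itemize}
\item[(D1)] For $E=\BC$, it equals $\varepsilon(0,\varrho,\psi)\det(-\Fr\mid\varrho^{I_F})$.
\item[(D2)] It is multiplicative in exact sequences and commutes with field homomorphisms $E\to E'$.
\item[(D3)] If $\varrho$ and $\psi$ are defined over a discrete valuation ring of residue characteristic different from $p$, then it is a unit, and its formation commutes with reduction.
\end{itemize}

\begin{prop}\label{eps-sc}
If $p\ne3$ and $\pi$ is supercuspidal, then $\varepsilon(\pi,\Sym^3)=1$.
\end{prop}

\begin{proof}
The parameter $\rho:W_F\to\SL_2(\BC)$ is irreducible, so it has finite image. For $j=1,3$, the representation $\Sym^j\rho$ is symplectic. Its root number $\varepsilon_j$ is therefore a sign, independent of the additive character. Put $\rho_j=\Sym^j\rho\otimes|\cdot|^{1/2}$.

Take $\psi$ of conductor $\CO$; then $\psi^3$ has the same conductor. Choose a discrete valuation ring in $\BC$, of residue characteristic $3$, over which $\rho$, $\sqrt q$ and $\psi$ are defined. One exists because adjoining the $p$-power roots of unity to a number field is unramified above $3$. Bars and congruences refer to its maximal ideal.

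The $I_F$-invariants of $\Sym^j\rho$ form a symplectic space, of dimension $2d_j$ say, and $-\Fr$ has determinant $1$ on it. By (D1) and $q\equiv1\pmod3$,
\begin{equation}\label{cong}
\varepsilon_0(\rho_j,\psi)=\varepsilon_0(\rho_j,\psi^3)=q^{-d_j}\varepsilon_j\equiv\varepsilon_j.
\end{equation}

The reduction of $|\cdot|^{1/2}$ takes values in $\{\pm1\}$, again because $q\equiv1$. So an element of $W_F$ has eigenvalues $ut,ut^{-1}$ on $\bar\rho_1$, with $u=\pm1$, and its eigenvalues on $\bar\rho_3$ are
\[
ut,\quad ut^{-1},\quad ut^3=(ut)^3,\quad ut^{-3}=(ut^{-1})^3.
\]
By the Brauer--Nesbitt theorem, $\bar\rho_3$ has the same semisimplification as $\bar\rho_1\oplus\bar\rho_1^{(3)}$, where $\bar\rho_1^{(3)}$ is the base change of $\bar\rho_1$ along the field homomorphism $z\mapsto z^3$. This homomorphism carries $\bar\psi$ to $\bar\psi^3$. Hence (D2) gives
\[
\varepsilon_0(\bar\rho_3,\bar\psi^3)=\varepsilon_0(\bar\rho_1,\bar\psi^3)\,\varepsilon_0(\bar\rho_1,\bar\psi)^3.
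\]
By (D3) and \eqref{cong}, this says $\varepsilon_3\equiv\varepsilon_1^4=1$. Since $-1\not\equiv1$, we conclude that $\varepsilon_3=1$.
\end{proof}

\end{document}
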